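# The Continuous Skolem Problem Is Undecidable with One Ramp or One Switch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether a coordinate of the solution of a linear differential equation ever vanishes. For constant coefficients this is the Continuous Skolem Problem, whose decidability is open. We prove undecidability when the coefficient matrix may depend affinely on time, and also when it may change once, at a freely chosen moment. Both results hold for one fixed pair of commuting integer matrices, with the initial vector as the only input. They rest on a form of Richardson's theorem with no nested sines and no occurrence of $\pi$: no algorithm decides whether a polynomial in $x$ and in sines and cosines of algebraic multiples of $x$ and $x^2$ has a real zero. The main technical step shows that a fixed polynomial map can read any tuple of integers from the numbers of turns that finitely many oscillators have made at a single moment. Its proof uses units of a number field and Schmidt's theorem on linear forms. We also treat phases $x^\kappa$ with $\kappa$ arbitrarily close to $1$, and continuous-time Markov chains.

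## 1 Introduction

By Tarski's theorem, one can decide whether a polynomial with real algebraic coefficients has a real zero [Tar51]. Richardson [Ric68] showed that such questions become undecidable once a few elementary functions are added, and later work shortened the list of ingredients [Cav70, Wan74]. The sharpest statement we know in one variable is due to Laczkovich [Lac03]. It says that the existence of a zero, and of a positive value, is undecidable in the ring generated by the integers and the functions $x$, $\sin x^n$ and $\sin(x\sin x^n)$ for $n\ge1$. All these proofs place one sine inside another in order to pack several unknowns into one real number.

Nested sines do not arise from linear dynamics: $\sin(x\sin x)$ has infinite order of growth, so it satisfies no linear differential equation with polynomial coefficients. The functions that do arise are illustrated by the system
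$$
\mathbf x'(t)=\begin{pmatrix}0&-1&0&0\\1&0&0&0\\0&0&0&-2t\\0&0&2t&0\end{pmatrix}\mathbf x(t),
$$
which has the solution $(\cos t,\sin t,\cos t^2,\sin t^2)$. It describes two oscillators, one of fixed frequency and one whose frequency follows a linear ramp. A basic verification task is to determine whether the trajectory of such a system ever meets a given hyperplane.

For a constant matrix this task is the *Continuous Skolem Problem* [BDJB10]: given $A$ and $\mathbf v$ with real algebraic entries, does the first coordinate of $e^{At}\mathbf v$ vanish for some $t\ge0$? Its decidability is open. To our knowledge, decidability has also been open for its two nearest generalisations: matrices whose entries are polynomials in $t$, and products of two matrix exponentials. We show that both are undecidable.

Our first main result removes the nesting from Richardson's theorem. It uses algebraic multipliers in place of integer ones.

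**Theorem 1.** *Let $\theta=2^{1/26}$, and let $\mathcal R$ be the ring of real functions generated by $1$, $\theta$, $x$ and*
$$
\cos(\theta^jx),\quad \sin(\theta^jx),\quad \cos(\theta^jx^2),\quad \sin(\theta^jx^2)\qquad(0\le j<26).
$$
*It is undecidable whether a given $f\in\mathcal R$ has a real zero. It is also undecidable whether $f$ takes a negative value.*

Here $f$ is given as an integer polynomial in the generators. Our second main result concerns differential equations with integer data.

**Theorem 2.** *There are commuting integer matrices $A$ and $B$ for which both of the following problems are undecidable. The input is an integer vector $\mathbf v$.*

1. *Does the first coordinate of the solution of $\mathbf x'(t)=(A+tB)\mathbf x(t)$, $\mathbf x(0)=\mathbf v$, vanish for some $t\ge0$?*
2. *Does the first coordinate of $e^{Bt}e^{As}\mathbf v$ vanish for some $s,t\ge0$?*

*Both problems remain undecidable if "vanish" is replaced by "become negative".*

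The second problem is hyperplane reachability for a switched linear system that changes mode once. Taking $B=0$ in either problem gives the Continuous Skolem Problem. So neither the degree in $t$ nor the number of switches can be lowered without settling that problem, which we leave open.

In the instances we construct for the first problem, the coordinate is either positive throughout or changes sign at arbitrarily large times. Eventual positivity and the existence of infinitely many zeros are therefore undecidable too. All our results are unconditional.

**Related Work.** Bell, Delvenne, Jungers and Blondel [BDJB10] introduced the Continuous Skolem Problem and gave decidable cases and NP-hardness results. Chonev, Ouaknine and Worrell [COW23] proved that it is decidable on bounded intervals under Schanuel's conjecture. They also showed that a decision procedure for unbounded intervals would entail advances in Diophantine approximation. The discrete-time Skolem Problem has been shown decidable in recent preprints [Bac26, JH26]; nothing below depends on them.

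Ouaknine, Pouly, Sousa-Pinto and Worrell [OPSW19] reduced Hilbert's tenth problem to equations in products of matrix exponentials. Reductions of this kind use at least one factor for each unknown. We obtain all the unknowns from two factors, even when the second duration is tied to the square of the first.

We borrow two ideas. The first, from [Ric68], is to add a penalty term that forces real quantities close to a lattice. The second is the classical fact that an algebraic integer with small conjugates is close to its trace. Byszewski and Konieczny [BK23] use this fact to study Pisot and Salem numbers through generalised polynomials. Undecidability is known for generalised polynomials [AK23], but those allow nested floor functions, which play the role of nested sines. The new step here is Theorem 3.1.

**Organisation.** Section 2 fixes notation, states three classical theorems and sketches the argument. Section 3 proves the central technical theorem. Section 4, which is not needed afterwards, discusses the limits of the method. Theorems 1 and 2 are proved in Section 5, and Section 6 extends them.

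## 2 Oscillators and winding numbers

Throughout, $d\ge2$ is an integer and $\theta=2^{1/d}$. The field $K=\mathbb Q(\theta)$ has degree $d$, and we put $\mathcal O=\mathbb Z[\theta]$. For $\mu\in K$ let
$$
\mu^*=\max_{\sigma\ne\mathrm{id}}|\sigma(\mu)|,
$$
where $\sigma$ ranges over the embeddings of $K$ into $\mathbb C$. We write $|\cdot|$ for the maximum norm of a vector, and $X\ll Y$ for $X=O(Y)$.

Every real $x$ can be written uniquely as $x=2\pi\langle x\rangle+\delta(x)$ with $\langle x\rangle\in\mathbb Z$ and $-\pi\le\delta(x)<\pi$. We have
$$
\tfrac15\,\delta(x)^2\le1-\cos x\le\tfrac12\,\delta(x)^2. \tag{1}
$$

**Definition 2.1 (Winding vector and offset).** The *winding vector* and the *offset* of $s\in\mathbb R$ are
$$
M(s)=\big(\langle\theta^js\rangle\big)_{0\le j<d}\in\mathbb Z^d,\qquad \operatorname{off}(s)=\max_{0\le j<d}|\delta(\theta^js)|.
$$

Thus $M(s)$ counts the turns made up to time $s$ by oscillators of frequencies $1,\theta,\dots,\theta^{d-1}$. The offset is small when they are all near their starting position.

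### 2.1 Three classical theorems

**Theorem 2.2 (Davis–Putnam–Robinson–Matiyasevich [Mat93]; Sun [Sun21]).** *For every recursively enumerable set $S\subseteq\mathbb N$ there is $P\in\mathbb Z[a,z_1,\dots,z_{11}]$ such that, for all $a\in\mathbb N$, we have $a\in S$ if and only if $P(a,\mathbf z)=0$ for some $\mathbf z\in\mathbb Z^{11}$.*

The bound on the number of unknowns is Sun's. A different bound would only change the number $26$ in Theorem 1.

**Theorem 2.3 (Schmidt [Sch70]).** *Let $\beta$ be a real algebraic number of degree greater than $q\ge1$, and let $\varepsilon>0$. There is $c>0$ such that*
$$
|b_0+b_1\beta+\dots+b_q\beta^q|\ge c\,|\mathbf b|^{-q-\varepsilon}
$$
*for every non-zero $\mathbf b\in\mathbb Z^{q+1}$.*

**Theorem 2.4 (Dirichlet, see [Neu99, I.7 and I.12]).** *As $\mu$ ranges over the units of $\mathcal O$, the vectors $(\log|\sigma(\mu)|)_\sigma$ form a lattice. It has full rank in the space of real vectors whose entries sum to zero and agree at complex conjugate embeddings.*

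### 2.2 Proof Sketch

The proof has three parts: **(a)** storing arbitrary integers in the winding vectors of $s$ and $s^2$, **(b)** testing these integers with a function in $\mathcal R$, and **(c)** passing to a differential equation with integer data.

**(a)** The entries of $M(s)$ are far from free, since the vector stays close to a fixed line. We identify $\mathbb Z^d$ with $\mathcal O$ in such a way that elements with small conjugates are winding vectors at times of small offset.

Choose $s$ so that $M(s)$ is a large unit $\mu$ with small conjugates. This fixes $s$ up to a small error, but $s^2$ can still move through a long interval. Within that interval we look for a winding vector of the form $\alpha\mu^2$. The conjugates of $\mu^2$ are so small that $\alpha$ may have fairly large coordinates. Slightly more than half of these coordinates suffice to place $\alpha\mu^2$ in the interval, so the rest can be prescribed. They can be read back by a polynomial, because dividing by a unit of norm $1$ is a polynomial operation.

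**(b)** When the offset is polynomially small in $s$, a Taylor polynomial of $\arcsin$ recovers $2\pi M(s)$ from $s$ and the sines with high accuracy. Homogeneous polynomials absorb the factor $2\pi$, and a penalty term excludes the times of large offset.

**(c)** The resulting function has algebraic coefficients. We add its Galois conjugates to make the data rational, after multiplying by an exponential that lets the original term dominate.

## 3 Winding vectors encode all tuples of integers

For $\mathbf m=(m_0,\dots,m_{d-1})\in\mathbb Z^d$ put
$$
[\mathbf m]=\sum_{j=0}^{d-1}m_j\theta^{d-1-j}.
$$
This is a bijection from $\mathbb Z^d$ to $\mathcal O$, and we call the $m_j$ the *coordinates* of $[\mathbf m]$. Let $R(\mathbf m)$ be the matrix of multiplication by $[\mathbf m]$, so that $[R(\mathbf m)\mathbf m']=[\mathbf m][\mathbf m']$. Its entries are integer linear forms in $\mathbf m$, and its determinant is the norm of $[\mathbf m]$.

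For $0\le k<d$, let $W=(W_0,\dots,W_k)$ consist of the first $k+1$ entries of
$$
\big(\operatorname{adj}R(\mathbf m)\big)^2\,\mathbf m',
$$
where $\operatorname{adj}$ denotes the adjugate. We use two properties of $W$.

- Each $W_i$ is an integer polynomial in $(\mathbf m,\mathbf m')$, homogeneous of degree $h=2d-1$.
- If $[\mathbf m]$ has norm $1$, then $W(\mathbf m,\mathbf m')$ lists the first $k+1$ coordinates of $[\mathbf m']/[\mathbf m]^2$.

This section proves the following theorem. The main results need only $\kappa=2$.

**Theorem 3.1.** *Let $1<\kappa\le2$ and suppose that*
$$
(\kappa-1)(d-1)>2k+2. \tag{2}
$$
*There is $\eta>0$ with the following property. For every $\mathbf z=(z_0,\dots,z_k)\in\mathbb Z^{k+1}$ there are arbitrarily large $s>0$ such that*
$$
W\big(M(s),M(s^\kappa)\big)=\mathbf z,\qquad \operatorname{off}(s)\le s^{-\eta},\qquad \operatorname{off}(s^\kappa)\le s^{-\eta}.
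$$

### 3.1 Approximation with few coordinates

We first convert Schmidt's lower bound into an approximation statement. The argument is a standard transference argument; compare [Cas57, Chapter V].

**Lemma 3.2.** *Let $1\le q<d$, $\varepsilon>0$ and $\Xi>0$. For all $H\ge1$ and all real $\xi$ with $|\xi|\le\Xi$, there is $\mathbf b\in\mathbb Z^{q+1}$ such that*
$$
|\mathbf b|\ll H^{1+\varepsilon},\qquad \Big|\sum_{i=0}^qb_i\theta^i-\xi\Big|\ll H^{-q+\varepsilon}.
$$
*The implied constants depend only on $d$, $q$, $\varepsilon$ and $\Xi$.*

*Proof.* Put $L(\mathbf x)=\sum_{i=0}^qx_i\theta^i$ and consider the symmetric convex body
$$
\mathcal B=\{\mathbf x\in\mathbb R^{q+1}:\ |x_1|,\dots,|x_q|\le H,\ \ |L(\mathbf x)|\le H^{-q}\}.
$$
It has volume $2^{q+1}$, and all its points satisfy $|\mathbf x|\ll H$. Let $\rho_0\le\dots\le\rho_q$ be its successive minima with respect to $\mathbb Z^{q+1}$.

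Suppose that $\rho\mathcal B$ contains a non-zero integer vector $\mathbf b$, where $0<\rho\le1$. Then $|\mathbf b|\ll H$, and Theorem 2.3, applied with $\varepsilon/q$, gives
$$
H^{-q-\varepsilon/q}\ll|L(\mathbf b)|\le\rho H^{-q}.
$$
Hence $\rho_0\gg H^{-\varepsilon/q}$. Minkowski's second theorem gives $\rho_0\cdots\rho_q\le1$, so $\rho_q\le\rho_0^{-q}\ll H^\varepsilon$.

The body $\rho_q\mathcal B$ contains $q+1$ linearly independent integer vectors. Write $\mathbf x=(\xi,0,\dots,0)$ as a real combination of them, and round the coefficients to integers. This gives $\mathbf b\in\mathbb Z^{q+1}$ with $\mathbf b-\mathbf x\in(q+1)\rho_q\mathcal B$. Since $L(\mathbf x)=\xi$, both estimates follow. ∎

### 3.2 Traces and units

Put $\gamma=\theta^{1-d}/d$. The next lemma shows that if $\mu\in\mathcal O$ has small conjugates, then its coordinates form the winding vector at time $2\pi\gamma\mu$.

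**Lemma 3.3.** *If $\mu=[\mathbf m]$, then $|\gamma\theta^j\mu-m_j|\le\mu^*$ for $0\le j<d$.*

*Proof.* The trace of $\theta^i$ is $d$ for $i=0$ and is $0$ for $0<|i|<d$. Since $\gamma\theta^j\theta^{d-1-i}=\theta^{j-i}/d$, the trace of $\gamma\theta^j\mu$ is $m_j$. Therefore
$$
m_j-\gamma\theta^j\mu=\sum_{\sigma\ne\mathrm{id}}\sigma(\gamma\theta^j)\,\sigma(\mu).
$$
All conjugates of $\theta$ have modulus $\theta$, so $|\sigma(\gamma\theta^j)|\le1/d$. The sum has $d-1$ terms, and the bound follows. ∎

**Example 3.4.** Take $d=2$ and $\mu=12\sqrt2+17$, a unit with $\mu^*\approx0.029$. Then $\gamma\mu\approx12.010$ and $\gamma\theta\mu\approx16.985$. The winding vector at time $2\pi\gamma\mu$ is $(12,17)$.

**Lemma 3.5.** *There are arbitrarily large positive units $\mu\in\mathcal O$ of norm $1$ with $\mu^*\ll\mu^{-1/(d-1)}$, where the implied constant depends only on $d$.*

*Proof.* For $T>0$, consider the vector with entry $T$ at the identity embedding and entry $-T/(d-1)$ at every other embedding. It lies in the space described in Theorem 2.4, so it is within a bounded distance of the logarithmic vector of some unit. Take the square of that unit, and let $T$ tend to infinity. ∎

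### 3.3 The proof of Theorem 3.1

Put $q=d-k-2$. By (2) we have $1\le q<d$ and
$$
2q-(3-\kappa)(d-1)=(\kappa-1)(d-1)-2k-2>0.
$$
So we can fix $\chi$ with $(3-\kappa)/q<\chi<2/(d-1)$. We then fix $\varepsilon>0$ and $0<\eta_0\le1/(d-1)$ so small that
$$
\chi(q-\varepsilon)\ge3-\kappa+\eta_0,\qquad \chi(1+\varepsilon)\le\frac2{d-1}-\eta_0. \tag{3}
$$
None of these choices depends on $\mathbf z$. We show that $\eta=\eta_0/2$ has the required property.

Fix $\mathbf z$, and let $\mu$ be a large unit as in Lemma 3.5. In what follows, implied constants may depend on $\mathbf z$ but not on $\mu$. Define
$$
s_0=2\pi\gamma\mu,\qquad \xi=\frac{s_0^\kappa}{2\pi\gamma\mu^2}=(2\pi\gamma)^{\kappa-1}\mu^{\kappa-2},\qquad H=\mu^\chi .
$$
Since $\kappa\le2$, the number $\xi$ stays bounded as $\mu$ grows.

For any $\mathbf b\in\mathbb Z^{q+1}$, the first $k+1$ coordinates of
$$
\alpha=\sum_{j=0}^kz_j\theta^{d-1-j}+\sum_{i=0}^qb_i\theta^i
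$$
are $z_0,\dots,z_k$, because $q<d-1-k$. Apply Lemma 3.2 to $\xi$ minus the first sum. By (3), it provides $\mathbf b$ such that
$$
|\alpha-\xi|\ll\mu^{\kappa-3-\eta_0},\qquad \alpha^*\ll\mu^{2/(d-1)-\eta_0}. \tag{4}
$$
The first estimate gives $\alpha/\xi=1+O(\mu^{-1-\eta_0})$. In particular $\alpha>0$ when $\mu$ is large.

Put $\nu=\alpha\mu^2\in\mathcal O$. The second estimate in (4) and Lemma 3.5 give
$$
\nu^*\le\alpha^*(\mu^*)^2\ll\mu^{-\eta_0}.
$$
Define $s>0$ by $s^\kappa=2\pi\gamma\nu$. Then $s^\kappa=(\alpha/\xi)s_0^\kappa$, so
$$
s=s_0(\alpha/\xi)^{1/\kappa}=s_0+O(\mu^{-\eta_0}).
$$

Write $\mu=[\mathbf m]$ and $\nu=[\mathbf m']$. For $0\le j<d$, Lemma 3.3 gives
$$
\begin{aligned}
\theta^js-2\pi m_j&=\theta^j(s-s_0)+2\pi(\gamma\theta^j\mu-m_j)=O(\mu^{-\eta_0}),\\
\theta^js^\kappa-2\pi m'_j&=2\pi(\gamma\theta^j\nu-m'_j)=O(\mu^{-\eta_0}).
\end{aligned}
$$
Also $s/\mu$ tends to $2\pi\gamma$. So for large $\mu$ we have $M(s)=\mathbf m$ and $M(s^\kappa)=\mathbf m'$, and both offsets are at most $s^{-\eta}$.

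Finally, $\mu$ has norm $1$, so $W(\mathbf m,\mathbf m')$ lists the first $k+1$ coordinates of $\nu/\mu^2=\alpha$. These are $z_0,\dots,z_k$. ∎

*Remark 3.6.* The constant in Schmidt's theorem is not effective. This does no harm, since it affects only how large $s$ has to be, and the reduction never needs to know that.

## 4 Limits of the method

The sign problem in Theorem 1 depends on having $x$ itself among the generators. Without it, the standard combination of equidistribution and quantifier elimination applies.

**Proposition 4.1.** *If $f\in\mathcal R$ is given as a polynomial in $\theta$ and the trigonometric generators alone, then it is decidable whether $f$ takes a negative value.*

*Proof.* Here $d=26$. Consider the curve in the torus $(\mathbb R/2\pi\mathbb Z)^{2d}$ with coordinates $\theta^jx$ and $\theta^jx^2$ for $0\le j<d$. The numbers $\theta^j$ are linearly independent over $\mathbb Q$. Hence every non-trivial character of the torus restricts to a function $e^{\mathbf i(\omega x+\omega'x^2)}$ with $(\omega,\omega')\ne(0,0)$. Such a function has mean value zero, so the curve is dense by Weyl's criterion.

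By continuity, $f$ takes a negative value if and only if the corresponding polynomial does so on the torus. Tarski's procedure decides the latter condition. ∎

The non-linear phase is also essential to our argument. Inequality (2) can be satisfied for every $\kappa\in(1,2]$, but not for $\kappa=1$. With linear phases alone, the choice of the unit $\mu$ determines all the winding numbers and leaves no room for $\alpha$. This is why the proof does not reach the Continuous Skolem Problem itself.

## 5 Undecidability of zeros

Fix a recursively enumerable set $S\subseteq\mathbb N$ that is not recursive, and a polynomial $P$ for it as in Theorem 2.2. Put $k=11$. Fix $\kappa$ and $d$ satisfying (2), and let $\eta$ be given by Theorem 3.1. For $\kappa=2$ we take $d=26$.

Both main theorems follow from the next statement.

**Proposition 5.1.** *There is a polynomial $F(a,s,t)$ over $\mathbb Z[\theta]$ in $a$, $s$, $t$ and the sines and cosines of $\theta^js$ and $\theta^jt$ $(0\le j<d)$ such that, for every $a\in\mathbb N$:*

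1. *if $a\notin S$, then $F(a,s,t)\ge1$ for all real $s,t$;*
2. *if $a\in S$, then $F(a,s,s^\kappa)\le-1$ for arbitrarily large $s$;*
3. *in either case, $F(a,s,s^\kappa)\ge1$ for arbitrarily large $s$.*

The polynomial $F$ is a single fixed object, so the constants in its construction only need to exist.

### 5.1 A polynomial with a gap

Let $\ell\ge1$ bound the degree of $P$ in $\mathbf z$, and homogenise:
$$
\widetilde P(a,w_0,\dots,w_k)=w_0^\ell\,P(a,w_1/w_0,\dots,w_k/w_0).
$$
Recall that $W$ is homogeneous of degree $h$. Put $c=\lfloor(2\pi)^h\rfloor$ and define the integer polynomial
$$
Q(a,\mathbf y,\mathbf y')=\big(W_0(\mathbf y,\mathbf y')-c\big)^2+\widetilde P\big(a,W(\mathbf y,\mathbf y')\big)^2 .
$$
Say that $(\mathbf m,\mathbf m')\in\mathbb Z^d\times\mathbb Z^d$ is a *witness* for $a$ if $W(\mathbf m,\mathbf m')=(1,z_1,\dots,z_k)$ with $P(a,z_1,\dots,z_k)=0$. The $z_i$ are automatically integers, so only elements of $S$ have witnesses.

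**Lemma 5.2.** *Let $a\in\mathbb N$. If $(\mathbf m,\mathbf m')$ is a witness for $a$, then*
$$
Q(a,2\pi\mathbf m,2\pi\mathbf m')=\big((2\pi)^h-c\big)^2<1.
$$
*For every other pair of integer vectors, $Q(a,2\pi\mathbf m,2\pi\mathbf m')>25$.*

*Proof.* Put $\mathbf w=W(\mathbf m,\mathbf m')\in\mathbb Z^{k+1}$. By homogeneity,
$$
Q(a,2\pi\mathbf m,2\pi\mathbf m')=\big((2\pi)^hw_0-c\big)^2+(2\pi)^{2h\ell}\,\widetilde P(a,\mathbf w)^2 .
$$
This gives the first claim. If $w_0\ne1$, the first term is at least $((2\pi)^h-1)^2>25$. If $w_0=1$ and the pair is not a witness, then $\widetilde P(a,\mathbf w)$ is a non-zero integer, and the second term exceeds $25$. ∎

### 5.2 Rounding with sines

Let $D$ be the total degree of $Q$, and fix an integer $p>2D/\eta$. Let $T\in\mathbb Q[X]$ be the Taylor polynomial of $\arcsin$ at $0$ up to degree $2p-1$. Define
$$
\begin{aligned}
Y(s)&=\big(\theta^js-T(\sin\theta^js)\big)_{0\le j<d},\\
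\Delta(s,t)&=\sum_{j=0}^{d-1}\big(2-\cos\theta^js-\cos\theta^jt\big),\\
r&=1+a^2+s^2+t^2 .
\end{aligned}
$$

**Lemma 5.3.** *There is a positive integer $C$ such that, for all real $a,s,t$,*
$$
\big|Q\big(a,Y(s),Y(t)\big)-Q\big(a,2\pi M(s),2\pi M(t)\big)\big|\le C\,r^D\Delta(s,t)^p .
$$

*Proof.* We have $|\delta-T(\sin\delta)|\ll\delta^{2p}$ on the whole interval $[-\pi,\pi]$. Near $0$ this is Taylor's theorem, and away from $0$ it holds because the left-hand side is bounded. By (1), every real $x$ therefore satisfies
$$
|x-T(\sin x)-2\pi\langle x\rangle|=|\delta(x)-T(\sin\delta(x))|\ll(1-\cos x)^p .
$$
Hence $|Y(s)-2\pi M(s)|$ and $|Y(t)-2\pi M(t)|$ are both $O(\Delta(s,t)^p)$.

The two points at which $Q$ is evaluated have all their coordinates $O(r^{1/2})$. So the gradient of $Q$ is $O(r^D)$ on the segment between them. The mean value theorem completes the proof. ∎

### 5.3 The proof of Proposition 5.1 and Theorem 1

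Define
$$
F(a,s,t)=Q\big(a,Y(s),Y(t)\big)+C\,r^D\Delta(s,t)^p-2 .
$$
Write $Q_0=Q(a,2\pi M(s),2\pi M(t))$. By Lemma 5.3,
$$
Q_0-2\ \le\ F(a,s,t)\ \le\ Q_0-2+2C\,r^D\Delta(s,t)^p . \tag{5}
$$

If $(M(s),M(t))$ is not a witness for $a$, then Lemma 5.2 and (5) give $F>23$. This proves item 1. It also proves item 3, since Theorem 3.1 with $\mathbf z=\mathbf 0$ provides arbitrarily large $s$ for which $(M(s),M(s^\kappa))$ is not a witness.

For item 2, let $P(a,z_1,\dots,z_k)=0$, and apply Theorem 3.1 to $(1,z_1,\dots,z_k)$. We obtain arbitrarily large $s$ such that, with $t=s^\kappa$, the pair $(M(s),M(t))$ is a witness and both offsets are at most $s^{-\eta}$. For these $s$, inequality (1) gives $\Delta(s,t)\le d\,s^{-2\eta}$. With $a$ fixed we also have $r\ll s^4$. Therefore
$$
r^D\Delta(s,t)^p\ll s^{4D-2\eta p}\longrightarrow0,
$$
by the choice of $p$. Meanwhile $Q_0$ equals a constant smaller than $1$. By (5), $F(a,s,s^\kappa)\le-1$ for all sufficiently large such $s$.

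The coefficients of $F$ lie in $K$. Multiplying by a positive integer moves them into $\mathbb Z[\theta]$ and preserves the three items. This proves Proposition 5.1. ∎

*Proof of Theorem 1.* Take $\kappa=2$ and $d=26$. The function $f_a(x)=F(a,x,x^2)$ belongs to $\mathcal R$, and its description can be computed from $a$. If $a\notin S$, then $f_a$ is positive everywhere. If $a\in S$, then $f_a$ takes both signs and hence has a zero. A procedure for either problem would thus decide $S$. ∎

### 5.4 The proof of Theorem 2

Keep $\kappa=2$ and $d=26$. Expanding the sines and cosines, write $F$ as a finite sum
$$
F(a,s,t)=\sum_{\omega,\omega'\in\Omega}F_{\omega,\omega'}(a,s,t)\,e^{\mathbf i(\omega s+\omega't)},
$$
where $\Omega\subseteq\mathcal O$ is finite and the $F_{\omega,\omega'}$ are polynomials over $K(\mathbf i)$.

**Rational Taylor coefficients.** Let $\tau$ range over the $2d$ embeddings of $K(\mathbf i)$ into $\mathbb C$. Two of them fix $K$, namely the identity and complex conjugation. Every other one satisfies $\operatorname{Re}\tau(\theta)\le\theta\cos(2\pi/d)<\theta$. So if $\lambda$ is a sufficiently large integer multiple of $\theta$, there is an integer $\lambda_0$ with
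$$
\operatorname{Re}\tau(\lambda+\mathbf i\omega)+1\le\lambda_0<\lambda \tag{6}
$$
for all $\omega\in\Omega$ and all $\tau$ that do not fix $K$. Define
$$
G_0(a,s,t)=\sum_\tau\sum_{\omega,\omega'\in\Omega}F^\tau_{\omega,\omega'}(a,s,t)\,e^{\tau(\lambda+\mathbf i\omega)s+\tau(\lambda+\mathbf i\omega')t},
$$
where the superscript means that $\tau$ is applied to the coefficients. The Taylor coefficients of $G_0$ in $(s,t)$ are polynomials in $a$ whose coefficients are traces, hence rational. In particular $G_0$ is real at real arguments.

Since $F$ is real, the two embeddings that fix $K$ together contribute $2e^{\lambda(s+t)}F$. By (6), there is a positive integer $N$ such that the remaining terms have total absolute value at most
$$
E(a,s,t)=N(1+a)^Ne^{\lambda_0(s+t)}
$$
for all $a,s,t\ge0$. Put $G=G_0+E$. For $a,s,t\ge0$ we obtain
$$
2e^{\lambda(s+t)}F\ \le\ G\ \le\ 2e^{\lambda(s+t)}F+2E .
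$$
Recall that $\lambda_0<\lambda$. Proposition 5.1 now yields the following alternative.

- If $a\notin S$, then $G(a,s,t)>0$ for all $s,t\ge0$.
- If $a\in S$, then $G(a,s,s^2)$ takes both signs at arbitrarily large $s$.

**The matrices.** The numbers $\lambda_0$ and $\tau(\lambda+\mathbf i\omega)$ are algebraic integers. Choose a monic $g\in\mathbb Z[X]$ that vanishes at each of them to an order greater than the degrees of all the $F_{\omega,\omega'}$. Then $g(\partial_s)G=g(\partial_t)G=0$ for every $a$.

Let $\Gamma$ be the companion matrix of $g$, and put $A=\Gamma\otimes I$ and $B=2(I\otimes\Gamma)$. These are commuting integer matrices that do not depend on $a$. The vector
$$
X(s,t)=\big(\partial_s^i\partial_t^jG(a,s,t)\big)_{0\le i,j<\deg g}
$$
has first coordinate $G$ and satisfies $\partial_sX=AX$ and $\partial_tX=\tfrac12BX$. Hence
$$
X(s,t)=e^{As+Bt/2}\,\mathbf v_a,\qquad \mathbf v_a=X(0,0).
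$$
The entries of $\mathbf v_a$ are fixed rational polynomials in $a$. After multiplying $G$ by a positive integer, we may assume that they are integer polynomials.

The solution of $\mathbf x'=(A+tB)\mathbf x$ with $\mathbf x(0)=\mathbf v_a$ is $X(t,t^2)$. Moreover $e^{Bt}e^{As}\mathbf v_a=X(s,2t)$. In both problems, the first coordinate is always positive if $a\notin S$. If $a\in S$, it takes a negative value and, by continuity, the value zero. This proves Theorem 2. ∎

## 6 Extensions

### 6.1 Phases close to linear

The square in Theorem 1 can be replaced by an exponent arbitrarily close to $1$, at the cost of more frequencies.

**Theorem 6.1.** *Let $1<\kappa\le2$ be real, let $d>1+24/(\kappa-1)$, and put $\theta=2^{1/d}$. Consider the ring of functions on $[0,\infty)$ generated by $1$, $\theta$, $x$, $x^\kappa$ and the sines and cosines of $\theta^jx$ and $\theta^jx^\kappa$ for $0\le j<d$. In this ring the existence of a zero is undecidable, and so is the existence of a negative value.*

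*Proof.* Inequality (2) holds with $k=11$. Apply Proposition 5.1 to $F(a,x,x^\kappa)$, as in the proof of Theorem 1. ∎

### 6.2 One real parameter

The ramp can be traded for one unknown constant in the matrix.

**Theorem 6.2.** *Let $A$ and $B$ be the matrices of Section 5.4. Given an integer vector $\mathbf v$, it is undecidable whether the first coordinate of $e^{(A+uB)t}\mathbf v$ vanishes for some real $u,t\ge0$.*

*Proof.* We have $e^{(A+uB)t}\mathbf v_a=X(t,2ut)$. If $a\notin S$, its first coordinate is always positive. If $a\in S$, then $G(a,t,t^2)=0$ for some $t>0$, and we take $u=t/2$. ∎

### 6.3 Markov chains

A *rate matrix* is a square matrix with non-negative off-diagonal entries and zero column sums. A continuous-time Markov chain with rate matrix $\mathsf Q(t)$ evolves its distribution according to $\mathbf p'=\mathsf Q(t)\mathbf p$.

**Theorem 6.3.** *There are rational rate matrices $\mathsf Q_1,\mathsf Q_2$ and a rational threshold for which the following problem is undecidable. Given a rational initial distribution, does the probability of the first state ever fall below the threshold in the chain with rate matrix $\mathsf Q_1+t\mathsf Q_2$? The same holds for the chain that switches once, at a freely chosen time, from $\mathsf Q_1$ to $\mathsf Q_2$.*

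*Proof.* We use the standard embedding of a linear system into a stochastic one, in the manner of Turakainen [Tur69]. Let $A$ and $B$ be the matrices of Section 5.4, say of size $n$. Let $J$ be the all-ones matrix of size $2n$. For $Z\in\{A,B\}$ put
$$
\mathsf Q_Z=\beta\Big(\frac J{2n}-I\Big)+\frac12\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix}.
$$
For a large integer $\beta$, both $\mathsf Q_1=\mathsf Q_A$ and $\mathsf Q_2=\mathsf Q_B$ are rate matrices. The matrix $\mathsf Q_Z$ sends the uniform distribution $\mathbf u$ to zero, and sends $(\mathbf w,-\mathbf w)$ to $\big((Z-\beta I)\mathbf w,\,-(Z-\beta I)\mathbf w\big)$.

Start from the distribution $\mathbf u+\varepsilon(\mathbf v_a,-\mathbf v_a)$, where $\varepsilon$ is a small positive rational. In the first chain, the probability of the first state at time $t$ is
$$
\frac1{2n}+\varepsilon\,e^{-\beta(t+t^2/2)}\,G(a,t,t^2).
$$
In the second, after durations $s$ and $t$, it is $\frac1{2n}+\varepsilon\,e^{-\beta(s+t)}G(a,s,2t)$. In both cases it can fall below $\frac1{2n}$ if and only if $a\in S$. ∎
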